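# A maximum-principle proof of the Eyring–Kramers exit rates with saddle points on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelièvre, Le Peutrec and Nectoux proved that the exit rates of the overdamped Langevin dynamics through the saddle points on the boundary of a basin of attraction obey the Eyring–Kramers law. Their proof uses Witten Laplacians on differential forms. We give a short scalar proof, based on two explicit barriers, with the same error terms. It needs neither of their two extra hypotheses for saddles above the lowest level. It also gives the exit probability through every saddle from every starting point below that level.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outward unit normal $\mathbf n$ and surface measure $\sigma$. Let $f\in C^\infty(\mathbb R^d)$. Only $f|_{\overline\Omega}$ matters, so we take $\nabla f$ globally Lipschitz. Consider
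$$
dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t,\qquad \tau=\inf\{t\ge0: X_t\notin\Omega\}.
$$
Write $\varphi_t$ for the flow of $-\nabla f$. A *saddle* is a nondegenerate critical point of index one. We assume the following.

* **(H1)** The critical points of $f$ in $\overline\Omega$ are nondegenerate. There is $x_0\in\Omega$ such that every forward trajectory of $\varphi_t$ starting in $\Omega$ stays in $\Omega$ and converges to $x_0$.
* **(H2)** Let $z_1,\dots,z_n$ be the saddles on $\partial\Omega$. Each $z_k$ has an open neighbourhood $\Gamma_k$ in $\partial\Omega$ such that every forward trajectory starting in $\Gamma_k$ stays in $\Gamma_k$ and converges to $z_k$.
* **(H3)** Every global minimiser of $f|_{\partial\Omega}$ is a saddle.

All three are contained in Assumption ($\Omega$-$f$) of [LLN]. Order the saddles so that
$$
H:=\min_{\partial\Omega}f=f(z_1)=\dots=f(z_{n_0})<f(z_{n_0+1})\le\dots\le f(z_n).
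$$
Fix open subsets $\Sigma_k$ of $\partial\Omega$ with $z_k\in\Sigma_k$ and $\overline{\Sigma_k}\subset\Gamma_k$. They are disjoint by (H2). Put $\Sigma_*=\partial\Omega\setminus\bigcup_{k\le n_0}\Sigma_k$. Let $-\mu_k$ be the negative eigenvalue of $\operatorname{Hess}f(z_k)$, and set
$$
a_0=\sqrt{\det\operatorname{Hess}f(x_0)},\qquad
a_k=\frac{\mu_k}{\sqrt{|\det\operatorname{Hess}f(z_k)|}},\qquad
a_*=a_1+\dots+a_{n_0}.
$$

Let $L=-\frac h2\Delta+\nabla f\cdot\nabla$ and $dm=e^{-2f/h}dx$ on $\Omega$. Let $\lambda$ be the principal Dirichlet eigenvalue of $L$, with eigenfunction $u>0$ normalised by $\int u^2dm=1$. The quasi-stationary distribution is $\nu=u\,m/\int u\,dm$.

**Theorem 1.** *Assume (H1)–(H3). There is $c>0$ such that, for every $k\in\{1,\dots,n\}$, as $h\to0$,*
$$
-\int_{\Sigma_k}\partial_{\mathbf n}u\;e^{-2f/h}d\sigma
=2a_k\sqrt{a_0}\,(\pi h)^{\frac d4-1}e^{-(2f(z_k)-f(x_0))/h}\big(1+O(\sqrt h)\big),\tag{1}
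$$
$$
\int_{\Sigma_*}|\partial_{\mathbf n}u|\,e^{-2f/h}d\sigma=O\big(e^{-(2H-f(x_0)+c)/h}\big).\tag{2}
$$
*Moreover,*
$$
\begin{aligned}
\int u\,dm&=a_0^{-1/2}(\pi h)^{d/4}e^{-f(x_0)/h}\big(1+O(h)\big),\\
\lambda&=\frac{a_0a_*}{\pi}\,e^{-2(H-f(x_0))/h}\big(1+O(\sqrt h)\big),
\end{aligned}\tag{3}
$$
*and every exit rate obeys the Eyring–Kramers law:*
$$
\frac{\mathbb P_\nu[X_\tau\in\Sigma_k]}{\mathbb E_\nu[\tau]}
=\frac{a_0a_k}{\pi}\,e^{-2(f(z_k)-f(x_0))/h}\big(1+O(\sqrt h)\big).\tag{4}
$$

**Theorem 2.** *Assume (H1)–(H3). The estimates*
$$
\mathbb P[X_\tau\in\Sigma_k]=\frac{a_k}{a_*}\,e^{-2(f(z_k)-H)/h}\big(1+O(\sqrt h)\big),\qquad
\mathbb P[X_\tau\in\Sigma_*]\le e^{-c/h}\tag{5}
$$
*hold as $h\to0$, for some $c>0$, in each of the following cases:*

* *(a) $X_0\sim\nu$ and $1\le k\le n$;*
* *(b) $X_0=x$ and $1\le k\le n$, uniformly on $\{x\in\Omega:f(x)\le\alpha\}$, for any fixed $\alpha<H$;*
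* *(c) $X_0=x$ and $1\le k\le n_0$, uniformly on any compact subset of $\Omega$.*

### Previous results

The best previous result, with the only proof I know of, is due to Lelièvre, Le Peutrec and Nectoux [LLN, Theorems 1–3, Proposition 7, Corollary 8]. Statements and numbering refer to the arXiv version. They prove the assertions above for $k\le n_0$. For $k>n_0$ they assume in addition
$$
\begin{gathered}
\inf_{y\in\partial\Omega\setminus\Gamma_j}\mathsf d_a(y,z_j)>\max\{f(z_n)-f(z_j),\,f(z_j)-H\}\quad\text{for all }j,\\
H-f(x_0)>f(z_n)-H,
\end{gathered}\tag{$*$}
$$
where $\mathsf d_a$ is the Agmon distance, with length element $|\nabla f|\,|dx|$. For $k>n_0$ in Theorem 2(b), they further require
$$
2(f(z_k)-H)<H-f(x_0),\qquad \alpha<2H-f(z_k).\tag{$**$}
$$

In that version, (1) is printed without the minus sign and with $\pi^{-3d/4}$ in place of $\pi^{d/4-1}$. These are misprints: the constant $-\mathsf K_k\mathsf b_k$ produced by their proof agrees with (1).

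The case $\partial_{\mathbf n}f>0$ on $\partial\Omega$ was treated earlier in [DLLN]. The formula for $\lambda$ is also contained in [LN].

### What is new

The main contribution is the proof. The argument of [LLN] counts small eigenvalues of Witten Laplacians on $p$-forms and constructs an auxiliary Lipschitz domain for each saddle. It then studies mixed boundary problems for 1-forms on these domains and proves Agmon estimates for their eigenforms. We use none of these steps, and no result from the metastability literature. In particular, we neither need nor reprove the auxiliary count [LLN, Theorem 4].

Instead, we estimate the normal derivative pointwise, before multiplying by $e^{-2f/h}$. An error made at a low saddle then never has to be compared with the main term at a high one. This is why $(*)$ disappears. The estimate applies to more than the eigenfunction, and this removes $(**)$.

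Several ingredients are classical. The error-function profile goes back to Kramers [Kr]. It appears in the formal boundary-layer analysis of Schuss and Matkowsky [SM], and as a test function in [BEGK, LN, LLN]. Combining a boundary layer with Green's formula is the method of [MS]. Rigorous PDE treatments for non-characteristic boundaries go back to [DF, Ka]. Lemma 5 is an exponential leveling estimate in the sense of Day [Da]; see also [LMN]. The key new step is the barrier in Lemma 6.

## 2. Preliminaries

Subtracting a constant from $f$, we assume **$f(x_0)=0$**. Throughout, $h$ is small, and $c,C$ denote positive constants independent of $h$ that may change from line to line.

### Standard tools

We use smooth solvability of the Dirichlet problem, the Rayleigh quotient for $\lambda$, Poincaré's inequality on a ball, Dynkin's formula, Laplace's method, and the following two facts.

*Comparison principle* [GT, Theorem 3.3]. Let $D$ be bounded and open, and let $p,q\in C^2(D)\cap C(\overline D)$. If $Lp\le Lq$ in $D$ and $p\le q$ on $\partial D$, then $p\le q$ in $D$.

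*Interior estimates.* If $w$ is smooth in $B(x,2h)\subset\Omega$, then
$$
|\nabla w(x)|\le \frac Ch\sup_{B(x,h)}|w|+C\sup_{B(x,h)}|Lw|.\tag{6}
$$
If also $w\ge0$ and $Lw=0$ there, then
$$
|\nabla w(x)|\le Ch^{-1}w(x).\tag{7}
$$
Indeed, the substitution $y=x+h\xi$ turns $hL$ into $-\frac12\Delta_\xi+\nabla f(x+h\xi)\cdot\nabla_\xi$, whose coefficients are uniformly bounded. So (6) is the usual interior gradient estimate [GT, Theorem 8.32]. Combining it with Harnack's inequality $\sup_{B(x,h)}w\le Cw(x)$ [GT, Corollary 8.21] gives (7).

We also use the identities
$$
L\Phi(p)=\Phi'(p)Lp-\tfrac h2\Phi''(p)|\nabla p|^2,\qquad L(pq)=pLq+qLp-h\nabla p\cdot\nabla q.
$$

### Geometry

The function $f$ decreases strictly along nonconstant trajectories. By (H1), $f>0$ on $\Omega\setminus\{x_0\}$. A trajectory starting in $\Omega$ near $\partial\Omega$ must cross a fixed small sphere around $x_0$, so $H>0$. Thus $x_0$ is the unique minimiser of $f$ on $\overline\Omega$, and it is nondegenerate.

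Similarly, (H2) gives
$$
\partial_{\mathbf n}f=0\ \text{ on }\Gamma_k,\qquad f>f(z_k)\ \text{ on }\Gamma_k\setminus\{z_k\}.\tag{8}
$$
Differentiating the first relation along $\partial\Omega$ at $z_k$ shows that $\mathbf n(z_k)$ is an eigenvector of $\operatorname{Hess}f(z_k)$. By the second relation and nondegeneracy, this Hessian is positive definite on the tangent space. Hence the eigenvalue of $\mathbf n(z_k)$ is $-\mu_k$, and
$$
\det\operatorname{Hess}(f|_{\partial\Omega})(z_k)=|\det\operatorname{Hess}f(z_k)|/\mu_k.\tag{9}
$$

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$ on $\overline\Omega$. In a collar $\{\rho\le\delta_0\}$ this function is smooth. There $x=y-\rho(x)\mathbf n(y)$ and $\nabla\rho(x)=-\mathbf n(y)$, where $y$ is the boundary point nearest to $x$.

**Lemma 3.** *Let $K\subset\Omega$ be compact and let $N$ be a neighbourhood of $x_0$. There are $T,c>0$ such that, for small $h$ and all $x\in K$,*
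$$\mathbb P_x[T<\tau,\ X_T\in N]\ge1-e^{-c/h}.$$

*Proof.* Choose $b>0$ with $N':=\{x\in\Omega:f(x)<b\}\subset N$. This set is open and forward invariant. By (H1) and compactness, $\varphi_T(K)\subset N'$ for some $T>0$.

The sets $\varphi_T(K)$ and $\bigcup_{0\le t\le T}\varphi_t(K)$ are compact subsets of $N'$ and $\Omega$ respectively. So the event occurs whenever $\sup_{t\le T}|X_t-\varphi_t(x)|$ is below a fixed positive number. By Gronwall's lemma, this supremum is at most $C\sqrt h\sup_{t\le T}|B_t|$. The Gaussian tail bound for the Brownian maximum finishes the proof. ∎

## 3. The boundary flux of an almost harmonic function

Fix $\gamma>0$. Call $v\in C^\infty(\overline\Omega)$ **admissible** if
$$
v=0\ \text{ on }\partial\Omega,\qquad \max v=1,\qquad 0\le Lv\le e^{-\gamma/h}.
$$
By comparison, $0\le v\le1$. In this section $v$ is admissible. Constants, and the threshold for $h$, may depend on $\gamma$ but not on $v$.

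**Lemma 4 (collar barrier).** *We have $v\le C\rho/h$ on $\overline\Omega$. There is $\delta>0$, independent of $h$ and $v$, such that $v$ attains its maximum in $\{\rho\ge\delta\}$.*

*Proof.* Choose $\kappa\ge1$ such that $\kappa/2+L\rho\ge1$ on $\{\rho\le\delta_0\}$ for all $h\le1$. Put $\delta=\min(\delta_0,\gamma/\kappa)$ and
$$
\psi=\frac{1-e^{-\kappa\rho/h}}{1-e^{-\kappa\delta/h}}.
$$
On $\{0<\rho<\delta\}$,
$$
L\psi\ge\frac\kappa h\,e^{-\kappa\rho/h}\Big(\frac\kappa2+L\rho\Big)\ge e^{-\gamma/h}\ge Lv.
$$
On the boundary of this set, $\psi\ge v$. Hence $v\le\psi<1$ on $\{\rho<\delta\}$, and $\psi\le C\rho/h$ there. Elsewhere $v\le1\le\rho/\delta$. ∎

**Lemma 5 (leveling).** *For each compact $K\subset\Omega$ there is $c>0$ such that $1-v\le e^{-c/h}$ on $K$.*

*Proof.* Let $N$ be a ball centred at $x_0$, with closure in $\Omega$, on which $f\le\gamma/4$. Integrating by parts and using $f\ge0$,
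$$
\frac h2\,e^{-\gamma/(2h)}\int_N|\nabla v|^2dx\le\frac h2\int_\Omega|\nabla v|^2dm=\int_\Omega v\,Lv\,dm\le|\Omega|\,e^{-\gamma/h}.
$$
Let $\bar v$ be the Lebesgue mean of $v$ on $N$. Poincaré's inequality gives $\int_N(v-\bar v)^2dx\le e^{-c/h}$.

By (6), $v$ is $C/h$-Lipschitz on $N$. If $|v-\bar v|=t$ at some point of $N$, then $t\le1$, and $|v-\bar v|\ge t/2$ on a subset of $N$ of volume at least $c(th)^d$. Thus $t^{d+2}h^d\le Ce^{-c/h}$. So $v=\bar v+O(e^{-c/h})$ on $N$, with a smaller $c$.

Enlarge $K$ to contain $\{\rho\ge\delta\}$, and take $T$ from Lemma 3. For $x\in K$, Dynkin's formula gives
$$
v(x)=\mathbb E_x\,v(X_{T\wedge\tau})+\mathbb E_x\int_0^{T\wedge\tau}Lv(X_t)\,dt=\bar v+O(e^{-c/h}).
$$
By Lemma 4, $v=1$ at some point of $K$. Hence $\bar v=1+O(e^{-c/h})$, and the claim follows. ∎

**Lemma 6 (saddle barrier).** *Let $z=z_k$ and $\mu=\mu_k$. For every sufficiently small fixed $r>0$,*
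$$
\Big|-\partial_{\mathbf n}v(y)-2\sqrt{\frac{\mu}{\pi h}}\,\Big|\le C\,e^{(f(y)-f(z))/h},\qquad y\in\partial\Omega\cap B(z,r).
$$

*Proof.* Let $D=\Omega\cap B(z,r)$. On $\overline D$ define
$$
s=\rho\sqrt{\mu/h},\qquad U=\frac2{\sqrt\pi}\int_0^se^{-t^2}dt,\qquad G=e^{\varepsilon(f-f(z))/h},\qquad W=s\,e^{-s}\,G,
$$
where $0<\varepsilon\le\frac12$. We prove by comparison that
$$
|v-U|\le M\sqrt h\,W\quad\text{on }\overline D\tag{10}
$$
for a constant $M\ge1$. We choose $r$ first, then $\varepsilon$, then $M$, and finally take $h$ small.

*Step 1: functions of $s$.* For $x\in\overline D$, let $y$ be the nearest boundary point. Then $\rho(x)\le|x-z|$ and $|y-z|\le2|x-z|$, so $y\in\Gamma_k$ if $r$ is small.

Put $\phi(t)=f(y-t\mathbf n(y))$. By (8), $\phi(0)\ge f(z)$ and $\phi'(0)=0$. Also $\phi''(t)=-\mu+O(|x-z|)$ for $0\le t\le\rho(x)$. Integrating once and twice gives, for small $r$, the first two of the estimates
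$$
\nabla f\cdot\nabla s=-\mu s+O(s|x-z|),\qquad f-f(z)\ge-\mu\rho^2=-hs^2,\qquad|\nabla f|\ge c|x-z|.\tag{11}
$$
The third holds because $z$ is nondegenerate.

Since $h|\nabla s|^2=\mu$ and $h\Delta s=O(\sqrt h)$, every smooth $\Phi$ satisfies
$$
L\Phi(s)=-\mu\big(\tfrac12\Phi''+s\Phi'\big)+R\,\Phi',\qquad|R|\le C\big(\sqrt h+s|x-z|\big),
$$
with $C$ independent of small $r$. For $U$ the first term vanishes. Put
$$
Q=1+s^2+s|x-z|^2/h.
$$
Using $2|x-z|\le\sqrt h\,(1+|x-z|^2/h)$, we obtain
$$
|LU|\le C\sqrt h\,Q\,e^{-s^2}.\tag{12}
$$

For $\Phi(s)=se^{-s}$ the formula reads
$$
L(se^{-s})=e^{-s}\Big[\mu\big(1-\tfrac32s+s^2\big)+R\,(1-s)\Big].
$$
Here $1-\frac32s+s^2\ge\frac14(1+s^2)$, while $|R\,(1-s)|\le C(\sqrt h+r)(1+s^2)$. Fix $r$ so small that, for small $h$,
$$
L(se^{-s})\ge\tfrac\mu8(1+s^2)e^{-s}.\tag{13}
$$

*Step 2: the data on the sphere.* Let $S=\overline\Omega\cap\partial B(z,r)$. By (8), $f>f(z)$ on $S\cap\partial\Omega$. By compactness, there is $\eta>0$ such that $f\ge f(z)+\eta$ on $S_1:=S\cap\{\rho\le\eta\}$. The set $S_2:=S\cap\{\rho\ge\eta\}$ is a compact subset of $\Omega$.

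We have $0\le U\le2s$ and $0\le1-U\le e^{-s^2}$. So Lemmas 4 and 5 give
$$
|v-U|\le C\rho/h\ \text{ on }S_1,\qquad|v-U|\le e^{-c_1/h}\ \text{ on }S_2.\tag{14}
$$
Here $c_1\in(0,\gamma]$ does not depend on $\varepsilon$.

*Step 3: the inequality inside $D$.* With constants independent of $\varepsilon$, (11) gives
$$
\frac{LG}{G}=\frac\varepsilon h\Big(1-\frac\varepsilon2\Big)|\nabla f|^2-\frac\varepsilon2\Delta f\ \ge\ c\,\varepsilon\frac{|x-z|^2}h-C\varepsilon
$$
and
$$
\big|h\nabla(se^{-s})\cdot\nabla G\big|=\varepsilon\,|1-s|\,|\nabla s\cdot\nabla f|\,e^{-s}G\le C\varepsilon(1+s^2)e^{-s}G.
$$
By the product rule and (13),
$$
LW\ge\Big[\Big(\frac\mu8-C\varepsilon\Big)(1+s^2)+c\,\varepsilon\,\frac{s|x-z|^2}h\Big]e^{-s}G.
$$
Fix $\varepsilon\le\frac12$ so small that $C\varepsilon\le\mu/16$ and $\varepsilon\mu r^2<c_1$. Then
$$
LW\ge c\,Q\,e^{-s}G.\tag{15}
$$

By (11), $e^{-s}G\ge e^{-s-\varepsilon s^2}$. Since $s\le(1+s^2)/2$ and $s\le r\sqrt{\mu/h}$, this gives two bounds on $\overline D$ for small $h$:
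$$
e^{-s^2}\le\sqrt e\;e^{-s}G,\qquad e^{-c_1/h}\le\sqrt h\;e^{-s}G.\tag{16}
$$
Recall that $|Lv|\le e^{-\gamma/h}\le e^{-c_1/h}$. Combining (12), (15) and (16), we find a constant $M\ge1$ such that
$$
|L(v-U)|\le C\sqrt h\,Q\,e^{-s}G\le M\sqrt h\,LW\quad\text{in }D.
$$

*Step 4: the inequality on $\partial D$.* We have $\partial D\subset\partial\Omega\cup S_1\cup S_2$.

* On $\partial\Omega\cap\overline D$, we have $v=U=W=0$.
* On $S_1$, we have $\sqrt h\,W\ge\sqrt\mu\,\rho\,\exp\big(\varepsilon\eta/h-r\sqrt{\mu/h}\big)$. For small $h$ this dominates the bound $C\rho/h$ in (14).
* On $S_2$, we have $s\ge1$ for small $h$. So (16) gives $\sqrt h\,W\ge e^{-c_1/h}$.

Hence $|v-U|\le\sqrt h\,W$ on $\partial D$. The comparison principle, applied to $\pm(v-U)$ and $M\sqrt h\,W$, proves (10).

Finally, divide (10) by $\rho$ and let $x\to y$ along the normal at $y$. Then
$$
v/\rho\to-\partial_{\mathbf n}v(y),\qquad U/\rho\to2\sqrt{\mu/(\pi h)},\qquad \sqrt h\,W/\rho\to\sqrt\mu\,G(y).
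$$
Since $f(y)\ge f(z)$ and $\varepsilon\le1$, the lemma follows. ∎

Define the *flux* of $v$ to be the nonnegative measure
$$
dJ_v=-\tfrac h2\,\partial_{\mathbf n}v\;e^{-2f/h}\,d\sigma\quad\text{on }\partial\Omega.
$$

**Proposition 7.** *For every $k\in\{1,\dots,n\}$,*
$$
J_v(\Sigma_k)=\frac{a_k}\pi(\pi h)^{d/2}e^{-2f(z_k)/h}\big(1+O(\sqrt h)\big),\qquad J_v(\Sigma_*)\le e^{-(2H+c)/h},\tag{17}
$$
$$
\int Lv\,dm=J_v(\partial\Omega)=\frac{a_*}\pi(\pi h)^{d/2}e^{-2H/h}\big(1+O(\sqrt h)\big).\tag{18}
$$
*If the law of $X_0$ is proportional to $(Lv)\,m$, then $X_\tau$ has law $J_v/J_v(\partial\Omega)$, and (5) holds for every $k$.*

*Proof.* Lemma 4 gives $|\partial_{\mathbf n}v|\le C/h$. Hence $J_v(A)\le Ce^{-2\inf_Af/h}$ for every Borel set $A\subset\partial\Omega$. By (H3), $f>H$ on the compact set $\Sigma_*$. This gives the second estimate in (17).

Take $r$ in Lemma 6 so small that $A_k:=\partial\Omega\cap B(z_k,r)\subset\Sigma_k$. By (8) and compactness, $f\ge f(z_k)+c$ on $\overline{\Sigma_k}\setminus A_k$. So this part contributes an exponentially small relative error.

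On $A_k$, Lemma 6 gives
$$
e^{2f(z_k)/h}J_v(A_k)=\sqrt{\frac{\mu_kh}\pi}\int_{A_k}e^{-2(f-f(z_k))/h}d\sigma+O(h)\int_{A_k}e^{-(f-f(z_k))/h}d\sigma.
$$
By Laplace's method and (9), the first integral equals
$$
(\pi h)^{(d-1)/2}\sqrt{\frac{\mu_k}{|\det\operatorname{Hess}f(z_k)|}}\;\big(1+O(h)\big),
$$
and the second is $O(h^{(d-1)/2})$. This proves (17). Summing gives the asymptotic formula for $J_v(\partial\Omega)$.

For $F\in C^\infty(\partial\Omega)$, let $w$ solve $Lw=0$ in $\Omega$ with $w=F$ on $\partial\Omega$. By Dynkin's formula, $w(x)=\mathbb E_xF(X_\tau)$. Since $v=0$ on $\partial\Omega$, Green's formula gives
$$
\int_\Omega w\,Lv\,dm=\int_\Omega(w\,Lv-v\,Lw)\,dm=\int_{\partial\Omega}F\,dJ_v.
$$
Taking $F=1$ completes (18). Taking general $F$ identifies the law of $X_\tau$. Dividing (17) by (18) gives (5). ∎

## 4. Proofs of the theorems

### Theorem 1 and Theorem 2(a)

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\{x\in\Omega:f(x)\le H/2\}$. The Rayleigh quotient gives
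$$
0<\lambda\le\frac{\frac h2\int|\nabla\chi|^2dm}{\int\chi^2dm}\le Ch^{1-d/2}e^{-H/h}.
$$
Hence $v=u/\max u$, which satisfies $Lv=\lambda v$, is admissible with $\gamma=H/2$. The measure $(Lv)\,m$ is proportional to $\nu$. So Proposition 7 proves Theorem 2(a).

By Lemma 5, the bound $0\le v\le1$, and Laplace's method at $x_0$,
$$
\int v^j\,dm=a_0^{-1}(\pi h)^{d/2}\big(1+O(h)\big),\qquad j=1,2.\tag{19}
$$
Now $u=v/\|v\|_{L^2(m)}$, so
$$
-\partial_{\mathbf n}u\;e^{-2f/h}d\sigma=\frac{2\,dJ_v}{h\,\|v\|_{L^2(m)}}.
$$
Thus (17) and (19) give (1), (2) and the first formula in (3). The second follows from (18), (19) and $\lambda\int v\,dm=J_v(\partial\Omega)$.

The function $\theta(x)=\mathbb E_x\tau$ solves $L\theta=1$ with zero boundary values. By symmetry of $L$, we have $\lambda\int\theta v\,dm=\int v\,dm$, that is, $\mathbb E_\nu\tau=1/\lambda$. The left side of (4) is therefore
$$
\lambda\,\frac{J_v(\Sigma_k)}{J_v(\partial\Omega)}=\frac{J_v(\Sigma_k)}{\int v\,dm}.
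$$
Now (4) follows from (17) and (19). ∎

### Theorem 2(b)

We replace the starting point by a very narrow bump and apply Proposition 7 to its Green potential. Keep $v=u/\max u$. Let $x$ lie in the compact set $\{x\in\Omega:f(x)\le\alpha\}$. All estimates below are uniform in $x$.

Put $\beta=H-\alpha>0$ and $\ell=e^{-\beta/(dh)}$. Let $g$ be a smooth probability density supported in $B(x,\ell)$, with $g\le C\ell^{-d}=Ce^{\beta/h}$. For small $h$, these balls lie in a fixed compact subset of $\Omega$. Solve
$$
LV=g\,e^{2f/h}\ \text{ in }\Omega,\qquad V=0\ \text{ on }\partial\Omega.
$$
Since $f\le\alpha+C\ell$ on $B(x,\ell)$, we have $0\le LV\le Ce^{(2\alpha+\beta)/h}$.

By symmetry of $L$ and Lemma 5,
$$
\tfrac12\le\int v\,g\,dx=\int v\,LV\,dm=\int V\,Lv\,dm\le(\max V)\,J_v(\partial\Omega).
$$
So (18) gives $\max V\ge c\,e^{2H/h}$. Consequently
$$
0\le L\big(V/\max V\big)\le Ce^{(2\alpha+\beta-2H)/h}=Ce^{-\beta/h}.
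$$
Thus $V/\max V$ is admissible with $\gamma=\beta/2$. Since $(LV)\,dm=g\,dx$, Proposition 7 shows that (5) holds for all $k$ when $X_0$ has density $g$.

It remains to return to the point $x$. For smooth $F\ge0$ on $\partial\Omega$, the function $w(y)=\mathbb E_yF(X_\tau)$ is nonnegative and satisfies $Lw=0$. Integrating (7) along segments gives
$$
e^{-C\ell/h}\,w(x)\le\int w\,g\,dy\le e^{C\ell/h}\,w(x),
$$
with $C$ independent of $F$. These inequalities hold for all smooth $F\ge0$, so they hold between the two exit laws as measures. Since $\ell/h$ is exponentially small, (5) holds for $X_0=x$. ∎

### Theorem 2(c)

Let $K\subset\Omega$ be compact. Apply Lemma 3 with $N=\{x\in\Omega:f(x)\le H/2\}$. By the Markov property, uniformly in $x\in K$ and in Borel sets $A\subset\partial\Omega$,
$$
\mathbb P_x[X_\tau\in A]=\mathbb E_x\Big[\mathbf 1_{\{T<\tau,\ X_T\in N\}}\,\mathbb P_{X_T}[X_\tau\in A]\Big]+O(e^{-c/h}).
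$$
Insert part (b) with $\alpha=H/2$. For $A=\Sigma_*$ both terms are exponentially small. For $A=\Sigma_k$ with $k\le n_0$, the main term $a_k/a_*$ is a positive constant, so the exponential errors are absorbed in $O(\sqrt h)$. ∎

**Remark.** The threshold $H$ in Theorem 2(b) cannot be raised in general. Take $d=1$ and $\Omega=(z_1,z_2)$ with $f(z_1)<f(z_2)$. Then
$$
\mathbb P_x[X_\tau=z_2]=\int_{z_1}^xe^{2f/h}\,dy\Big/\int_{z_1}^{z_2}e^{2f/h}\,dy.
$$
If $f(x)>H$, this has exponential order $e^{-2(f(z_2)-f(x))/h}$, which is exponentially larger than the value in (5).
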